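\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ann}{\mathfrak{a}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eb}{\overline{\mathbf{e}}}
\newcommand{\eu}{\mathbf{h}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}

\title[Short proofs for minimally supported representations]
{Short proofs for minimally supported representations
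of rational Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Etingof, Gorsky and Losev
that minimally supported modules over a rational Cherednik algebra are
Cohen-Macaulay. It rests on localization and Nakayama's lemma, and needs
neither homological duality nor a finiteness theorem for local cohomology.
We also give direct proofs of the other three main theorems of their paper.
The character formula in type $A$ and the homology of the Koszul-BGG complex
are read off from fibers of modules, without quantum groups. The symmetry
between the parameters $m/n$ and $n/m$ comes from a computation with power
sums, without the Procesi bundle or Hamiltonian reduction.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to simplify the proofs in the paper \cite{EGL} of Etingof,
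Gorsky and Losev. That paper has four main theorems, headed by a
Cohen-Macaulayness theorem valid for every finite group. We prove each of
them in its original generality, using no result of \cite{EGL}. The
applications to torus knots and equivariant $D$-modules are deduced there
from these theorems, and we do not return to them.

\subsection{}
Let $H=H_c(W,\h)$ be the rational Cherednik algebra of a finite group
$W\subset GL(\h)$, and put $R=\CC[\h]$. The category $\OO_c$ consists of the
$H$-modules that are finite over $R$ and on which $\h$ acts locally
nilpotently. We write $M(\tau)$ for its standard modules and $L(\tau)$ for
their simple quotients. A nonzero $M\in\OO_c$ has \emph{minimal support} if
there is no nonzero $N\in\OO_c$ with $\supp N\subset\supp M$ and
$\dim\supp N<\dim\supp M$.

\begin{theorem}\label{cm}
Let $M\in\OO_c$ have minimal support, of dimension $d$. Then $M$ is a
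Cohen-Macaulay $R$-module. That is, if $\CC[p_1,\dots,p_d]\subset R$ is a
polynomial subalgebra with homogeneous generators and $M$ is finite over it,
then $M$ is free over it.
\end{theorem}

There are two proofs in \cite{EGL}. One uses a Koszul resolution over $H$,
the projective objects of $\OO_c$, and the homological duality of
\cite{GGOR}. The other uses cohomology with support in the
non-Cohen-Macaulay locus, Grothendieck's finiteness theorem, completions of
$H$, and the irreducibility of supports of simple modules. A variation on
their idea appears in \cite{Gr}; we know of no simpler proof in the
literature. In both proofs the work goes into realizing the obstruction to
Cohen-Macaulayness as an object of a category $\OO$. We show that this is
unnecessary: any $H$-module will do, because only its annihilator matters.

The idea of killing such an obstruction through its annihilator is due to
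Van den Bergh \cite[Theorem 6.2.5]{V}, whose argument also inspired the
second proof in \cite{EGL}. The fact about annihilators that we need is a
weak form of Ginzburg's Duflo theorem \cite{Gi}, and we prove it in one
paragraph.

\subsection{}
Now let $W=S_n$ act on its reflection representation $\h$, and let
$c=m_0/n_0>0$ be in lowest terms. Write $n=dn_0+r$ with $0\le r<n_0$.
Let $\ch$ be the isomorphism from $K_0(\OO_c)$ to the symmetric functions of
degree $n$ in $t=(t_1,t_2,\dots)$ that sends $M(\nu)$ to the Schur function
$s_\nu$. Put $t^{n_0}=(t_1^{n_0},t_2^{n_0},\dots)$.

\begin{theorem}\label{char}
For all partitions $\lambda$ of $d$ and $\lambda'$ of $r$,
$$
\ch L(n_0\lambda+\lambda')=s_\lambda(t^{n_0})\,s_{\lambda'}(t).
$$
\end{theorem}

The graded character then follows from \eqref{verma} below. The proof in
\cite{EGL}, which follows \cite{SV} when $r=0$, uses the equivalence of
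$\OO_c$ with modules over a $q$-Schur algebra \cite{R}, the quantum Frobenius
map, and categorical Kac-Moody actions. Ours imitates the classical
construction of the irreducible representations of $S_n$ inside permutation
modules. Its inputs are parabolic induction and the support of the single
module $L((n))$.

\subsection{}
For any $W$, let $V\subset R=M(\CC)$ be a finite dimensional $W$-submodule
killed by the Dunkl operators, on which $1-s$ has rank at most one for every
reflection $s$. Its Koszul complex $K^\bullet(V)$ has terms
$R\otimes\wedge^iV=M(\wedge^iV)$.

\begin{theorem}\label{kos}
(i) The differentials of $K^\bullet(V)$ are $H$-linear.

(ii) Let $W=S_n$, $c=m/n>0$, $d=\gcd(m,n)<n$ and $n_0=n/d$. Let $V$ be the
singular copy of $\h$ in degree $m$. Then $H_i(K^\bullet(V))$ is
$L(n_0(d-i,1^i))$ for $0\le i<d$, and is zero for $i\ge d$.
\end{theorem}

For (i) we condense the computation of \cite{EGL}. Part (ii), proved there in
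three ways, becomes a count of invariants in an exterior algebra.

\subsection{}
Let $m,n$ be positive integers, $d=\gcd(m,n)$, $m=dm_0$ and $n=dn_0$. Put
$H_n=H_{m/n}(S_n)$ and $H_m=H_{n/m}(S_m)$. The algebra $H_n$ has a unique
maximal ideal $J_n$, and this is the annihilator of each of the minimally
supported modules $L(n_0\lambda)$, $\lambda\vdash d$ (see \cite{L1,Wi}).
Let $\ee_i\in\CC S_n$ be a primitive idempotent for $\wedge^i\h$, and
$\eb=\sum_i\ee_i$. The space $\ee_iL(\nu)$ is graded by the scaling element
$\eu$, and filtered by the powers of the augmentation ideal $\m\subset R^W$.
We use the same notation for $H_m$.

\begin{theorem}\label{sym}
There is an isomorphism of algebras
$$
\eb(H_n/J_n)\eb\cong\eb(H_m/J_m)\eb
$$
that identifies the Bernstein filtrations. For each $\lambda\vdash d$ there
is a compatible isomorphism of modules
$\eb L(n_0\lambda)\cong\eb L(m_0\lambda)$. It identifies
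$\ee_iL(n_0\lambda)$ with $\ee_iL(m_0\lambda)$ as graded and filtered spaces,
for every $i$.
\end{theorem}

The proof in \cite{EGL} relies on the Procesi bundle, its quantization, and
the $D$-module construction of \cite{CEE}. We instead let both algebras act
on one space of symmetric differential forms. The spherical case goes back to
\cite{CEE}, and the coprime case for modules to \cite{Go}. The symmetry of
the Dunkl Laplacian in power sum coordinates was observed in \cite{GORS} for
functions and in \cite[Section 8]{EGL} for forms, where it serves to study
Koszul complexes. What we add is that this symmetry, combined with
polarization and one eigenvalue computation, gives the whole theorem.

\subsection{}
Section 2 collects the facts we quote. Theorem \ref{cm} is proved in
Section 3, which depends only on Subsection 2.1. Theorems \ref{char} and
\ref{kos} are proved in Sections 4 and 5. Theorem \ref{sym} is proved in
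Section 6, which is independent of Sections 3--5.

\section{Preliminaries and notation}

\subsection{Rational Cherednik algebras}
We use the conventions of \cite{EGL}; the following facts are standard
(see \cite{GGOR}). Multiplication identifies $H$ with
$R\otimes\CC W\otimes S\h$. The Bernstein filtration puts $W$ in degree $0$
and $\h,\h^*$ in degree $1$. For $y\in\h$ and $f\in R^W$ one has
$[y,f]=\partial_yf$. On $M(\tau)=R\otimes\tau$ the element $y$ acts by the
Dunkl operator
\begin{equation}\label{dunkl}
\partial_y\otimes1-\sum_s\tilde c_s\frac{\alpha_s(y)}{\alpha_s}(1-s)\otimes s.
\end{equation}
Here $s$ runs over the reflections, $\alpha_s\in\h^*$ is an eigenvector of
$s$ with eigenvalue $\lambda_s\ne1$, and $\tilde c_s=2c_s/(1-\lambda_s)$.

For dual bases $x_i,y_i$, the scaling element is
$$
\eu=\sum_ix_iy_i+z,\qquad z=\tfrac12\dim\h-\sum_s\tilde c_ss.
$$
It commutes with $W$, and $[\eu,x_i]=x_i$, $[\eu,y_i]=-y_i$. Every object of
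$\OO_c$ has finite length and is graded by the generalized eigenspaces of
$\eu$, which we call weight spaces.

\subsection{Type $A$}
Let $W=S_n$ and $c>0$. Let $\pi_\nu$ be the irreducible representation
labeled by $\nu$, and $\kappa(\nu)$ the scalar by which the sum of all
transpositions acts on it. The function $\kappa$ is strictly increasing for
the dominance order $\le$. We have
\begin{equation}\label{verma}
\Tr_{M(\nu)}(wq^{\eu})=
q^{\frac{n-1}2-c\kappa(\nu)}\frac{\Tr_{\pi_\nu}(w)}{\det_\h(1-qw)}.
\end{equation}
By comparing lowest weights, the composition factors $L(\rho)$ of the
radical of $M(\nu)$ satisfy $\kappa(\rho)<\kappa(\nu)$. Hence
\begin{equation}\label{tri}
\ch L(\nu)\in s_\nu+\sum_{\kappa(\rho)<\kappa(\nu)}\mathbb{Z}s_\rho.
\end{equation}

\subsection{Restriction and induction}\label{ri}
For a composition $\mu=(\mu_1,\dots,\mu_\ell)$ of $n$ with positive parts,
choose $b_\mu\in\h$ whose stabilizer is the Young subgroup $S_\mu$. Let
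$\OO_\mu$ be the category $\OO_c$ for $S_\mu$ acting on $\h/\h^{S_\mu}$.
Its standard and simple objects are external tensor products, so $\ch$ takes
values in symmetric functions in $\ell$ alphabets. It has an exact
contravariant duality fixing the simple objects \cite[Section 4.2]{GGOR}.
We write $M_\mu$ and $L_\mu$ for the standard and simple objects attached to
the trivial representation.

There are exact functors $\Res_\mu:\OO_c\to\OO_\mu$ and
$\Ind_\mu:\OO_\mu\to\OO_c$ \cite[Section 3.5]{BE} with the following
properties.
\begin{enumerate}
\item[(a)] The fiber of $\Res_\mu M$ at $0$ is naturally isomorphic, as an
$S_\mu$-module, to the fiber of $M$ at $b_\mu$. This is part of the
construction.
\item[(b)] In the bases of standard modules, they act on Grothendieck groups
as restriction and induction of representations
\cite[Proposition 3.14]{BE}. So $\ch\Res_\mu M$ is the part of multidegree
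$\mu$ of $\ch M$ evaluated on the union of the $\ell$ alphabets, and
$\ch\Ind_\mu(N_1\boxtimes\dots\boxtimes N_\ell)=\prod_i\ch N_i$.
\item[(c)] They are adjoint on both sides (\cite[Theorem 3.10]{BE} and
\cite{Sh,L2}).
\end{enumerate}

\subsection{Two supports}\label{su}
Let $c=m_0/n_0$ and $n=dn_0+r$ be as in Theorem \ref{char}. Let $X\subset\h$
be the set of points having $d$ disjoint groups of $n_0$ equal coordinates.
Then $\supp L((n))=X$ \cite{E,Wi}. In the situation of
Theorem \ref{kos}(ii), the zero set of $V$ is also $X$
\cite[Theorem 3.2]{CE}.

\section{The Cohen-Macaulay property}

In this section $W$ and $c$ are arbitrary.

\subsection{Two lemmas}
The first lemma is standard.

\begin{lemma}\label{loc}
If $N$ is an $H$-module and $f\in R^W$, then $N\to N[f^{-1}]$ is a map of
$H$-modules, for an action of $H$ extending that of $R$.
\end{lemma}

\begin{proof}
The derivation $\ad f$ kills $R$ and $W$ and maps $\h$ into $R$, so it is
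locally nilpotent on $H$. Expanding $(\ad f)^ka=0$ shows that $f^ka\in Hf$,
and that $f^ka=0$ if $af=0$. So the powers of $f$ satisfy the Ore conditions,
and $N[f^{-1}]$ is the corresponding module of fractions.
\end{proof}

\begin{lemma}\label{duflo}
Every proper two-sided ideal $I\subset H$ annihilates a nonzero object of
$\OO_c$.
\end{lemma}

\begin{proof}
Let $R$ act on $Q=H/I$ from the left and $S\h$ from the right. Then $Q$ is a
nonzero finite module over the polynomial ring $R\otimes S\h$, so
$N=Q/\mathfrak nQ$ is nonzero for some maximal ideal $\mathfrak n\subset R$.
This $N$ is a right $H$-module, finite over $S\h$. Its annihilator in $S\h$
is stable under $\ad\eu$, so it is a proper homogeneous ideal. Thus the
origin lies in the support of $N$ over $S\h$, and Nakayama's lemma gives
$N\ne N\h$. Hence $Q/Q\h\ne0$. This left module is killed by $I$, and it is a
quotient of $H/H\h=M(\CC W)\in\OO_c$.
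\end{proof}

\subsection{Proof of Theorem \ref{cm}}
Let $\ann\subset R$ be the annihilator of $M$, a homogeneous ideal. By
Noether normalization of $R^W/(\ann\cap R^W)$, there is a polynomial algebra
$B=\CC[f_1,\dots,f_d]\subset R^W$, with the $f_i$ homogeneous of positive
degree, over which $R/\ann$ and hence $M$ are finite. A maximal
$B$-independent subset of $M$ spans a free $B$-module $F$, and $gM\subset F$
for some nonzero $g\in B$.

The ring $R/(\ann,g)$ is finite over $B/(g)$, so the zero set of $(\ann,g)$
is a subset of $\supp M$ of dimension less than $d$. By minimality,
$(\ann,g)$ kills no nonzero object of $\OO_c$. So Lemma \ref{duflo} gives:
\begin{equation}\label{star}
\text{every $H$-module killed by $\ann$ and by $g$ is zero.}
\end{equation}

For a $B$-module $N$, put $N_0=N$, and define $K_i(N)$ and $N_i$ for
$1\le i\le d$ by the exact sequences
\begin{equation}\label{seq}
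0\to K_i(N)\to N_{i-1}\to N_{i-1}[f_i^{-1}]\to N_i\to0.
\end{equation}
Each $K_i$ is a $B$-linear functor. We have $K_i(B)=0$, because $f_i$ acts
injectively on
$$
B_{i-1}=\bigotimes_{j<i}\bigl(\CC[f_j^{\pm1}]/\CC[f_j]\bigr)
\otimes\CC[f_i,\dots,f_d].
$$
Multiplication by $g$ on $M$ factors through $F$, so $g$ kills $K_i(M)$.
By Lemma \ref{loc}, for $N=M$ the sequences \eqref{seq} consist of
$H$-modules, and they are all killed by $\ann$. Therefore $K_i(M)=0$ by
\eqref{star}.

Now let $A=\CC[p_1,\dots,p_d]$ be as in the theorem, for instance $A=B$.
The ideal $(\ann,p_1,\dots,p_d)\subset R$ vanishes only at the origin, so it
contains a power of each $f_i$. It kills the $R$-modules
$\Tor^A_j(\CC,M_{i-1}[f_i^{-1}])$, on which $f_i$ is invertible. So these
modules are zero, and \eqref{seq} yields
$$
\Tor_1^A(\CC,M)\cong\Tor_2^A(\CC,M_1)\cong\dots\cong\Tor_{d+1}^A(\CC,M_d).
$$
The last group vanishes, as $A$ is a polynomial ring in $d$ variables.
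Since $M$ is graded and finite over $A$, it is free. \qed

\section{Characters of minimally supported modules}

In this section $W=S_n$, $c=m_0/n_0>0$ and $n=dn_0+r$.

\subsection{Fibers}
For $M\in\OO_c$, let $\FF_\mu(M)$ be the space of $S_\mu$-invariants in the
fiber of $M$ at $b_\mu$. Let $[M]_\mu$ be the coefficient of $t^\mu$ in
$\ch M$. The functors $\FF_\mu$ play the part of weight spaces of modules
over the $q$-Schur algebra.

\begin{lemma}\label{fib}
The functor $\FF_\mu$ is exact, and
$$
\dim\FF_\mu(M)=\dim\Hom(M_\mu,\Res_\mu M)=[M]_\mu.
$$
\end{lemma}

\begin{proof}
Put $N=\Res_\mu M$, and let $\eu=\sum x_iy_i+z$ be the scaling element for
$S_\mu$. Since $c>0$, the element $z$ attains its least eigenvalue $z_0$
exactly on the trivial representation, and all weights of $N$ are at least
$z_0$. Let $N_0$ be the weight space of weight $z_0$. It is killed by the
$y_i$, so $\eu$ acts on it as $z$, and $S_\mu$ acts trivially. Hence
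$N_0=\Hom(M_\mu,N)$.

On the fiber $N/\sum x_iN$ the element $\eu$ again acts as $z$, while $z_0$
is not a weight of $\sum x_iN$. So $N_0$ maps isomorphically onto the
invariants in this fiber, which form $\FF_\mu(M)$ by \ref{ri}(a). This proves
exactness. It remains to compute dimensions on standard modules, where
$\FF_\mu(M(\nu))=\pi_\nu^{S_\mu}$. Its dimension is the Kostka number
$K_{\nu\mu}$, the coefficient of $t^\mu$ in $s_\nu$.
\end{proof}

In particular, $\ch M$ has nonnegative coefficients for every $M\in\OO_c$.
The same then holds in $\OO_\mu$.

Call a monomial, or its sequence of exponents, \emph{admissible} if the
remainders of the exponents modulo $n_0$ add up to less than $n_0$. Thus
$\mu$ is admissible exactly when $b_\mu\in X$. The module $L((n))$ is a
quotient of $R$ with support $X$. So its fiber at $b_\mu$ is the trivial
representation if $\mu$ is admissible, and zero otherwise. By
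Lemma \ref{fib}, $\ch L((n))$ is the sum of all admissible monomials of
degree $n$. In terms of complete symmetric functions,
\begin{equation}\label{row}
\ch L((n))=h_d(t^{n_0})\,h_r(t).
\end{equation}

Let $\mathcal C$ be the category of those $M\in\OO_c$ for which $\ch M$
contains only admissible monomials. By nonnegativity it is closed under
subquotients. Put $I_\mu=\Ind_\mu L_\mu$.

\begin{lemma}\label{hom}
If $\mu$ is admissible and $M\in\mathcal C$, then
$$
\dim\Hom(I_\mu,M)=\dim\Hom(M,I_\mu)=[M]_\mu.
$$
\end{lemma}

\begin{proof}
As $\mu$ is admissible, a monomial of multidegree $\mu$ in $\ell$ alphabets
is admissible exactly when its $\ell$ factors are. So $\ch L_\mu$ is the sum
of the admissible monomials of multidegree $\mu$, whereas $\ch M_\mu$ is the
sum of all monomials of this multidegree. Thus only inadmissible monomials
occur in the kernel of $M_\mu\to L_\mu$. By \ref{ri}(b), only admissible ones
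occur in $N=\Res_\mu M$. These two modules therefore have no common
composition factor, and
$$
\Hom(L_\mu,N)=\Hom(M_\mu,N).
$$
This is the weight space $N_0$, of dimension $[M]_\mu$. The dual of $N$ has
the same composition factors as $N$, so the same argument gives
$\dim\Hom(N,L_\mu)=[M]_\mu$. Now apply \ref{ri}(c).
\end{proof}

\subsection{Proof of Theorem \ref{char}}
Let $\mathcal P$ be the set of partitions $\nu=n_0\lambda+\lambda'$ with
$\lambda\vdash d$ and $\lambda'\vdash r$. Since $r<n_0$, the pair
$(\lambda,\lambda')$ is determined by $\nu$. Put
$g_\nu=s_\lambda(t^{n_0})s_{\lambda'}(t)$. For
$\mu=n_0\alpha+\beta\in\mathcal P$, the coefficient of $t^\mu$ in $g_\nu$ is
$k_{\nu\mu}=K_{\lambda\alpha}K_{\lambda'\beta}$. It is $1$ if $\nu=\mu$, and
zero unless $\nu\ge\mu$. By \eqref{row}, \ref{ri}(b) and Young's rule,
\begin{equation}\label{young}
\ch I_\mu=h_\alpha(t^{n_0})h_\beta(t)
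=g_\mu+\sum_{\nu\in\mathcal P,\ \nu>\mu}k_{\nu\mu}g_\nu.
\end{equation}
So $I_\mu\in\mathcal C$. It is injective in $\mathcal C$, because
$\dim\Hom(-,I_\mu)$ is additive on exact sequences by Lemma \ref{hom}.

We show by descending induction on $\mu\in\mathcal P$ that
$\ch L(\mu)=g_\mu$ and that $L(\mu)$ is injective in $\mathcal C$. By the
induction hypothesis and Lemma \ref{hom}, $I_\mu$ contains the injective
object $\bigoplus_{\nu>\mu}L(\nu)^{\oplus k_{\nu\mu}}$. Let $P$ be a
complement. Then $P$ is injective, and $\ch P=g_\mu$ by \eqref{young}.

Let $L\subset P$ be a simple submodule. It embeds in $I_\mu$, so
$[L]_\mu\ge1$ by Lemma \ref{hom}. As $[P]_\mu=1$, we get $[P/L]_\mu=0$, and
so $\Hom(I_\mu,P/L)=0$. But $P/L$ is a quotient of $I_\mu$. Hence $P=L$ is
simple.

Finally, all monomials of $g_\mu$ are dominated by $t^\mu$. So $g_\mu-s_\mu$
is a combination of the $s_\rho$ with $\rho<\mu$, and \eqref{tri} forces
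$P\cong L(\mu)$. \qed

\section{The Koszul-BGG complex}

\subsection{Proof of Theorem \ref{kos}(i)}
Let $v_j$ be a basis of $V$, and let $\iota_j$ be the contractions with the
dual basis. The differential is linear over $\CC W\ltimes R$. By the
universal property of standard modules, it suffices to show that the Dunkl
operators kill $\sum_jv_j\otimes\iota_j\omega$ for $\omega\in\wedge^iV$.

If a reflection $s$ acts nontrivially on $V$, write $(1-s)v=\beta^*(v)\beta$
with $\beta\in V$ and $\beta^*\in V^*$. Then
$$
\sum_j(1-s)v_j\otimes\iota_j\omega=\beta\otimes\iota_{\beta^*}\omega.
$$
The element $\iota_{\beta^*}\omega$ lies in $\wedge(\ker\beta^*)$, so it is
fixed by $s$. We may therefore replace $(1-s)\otimes s$ by $(1-s)\otimes1$ in
\eqref{dunkl}, and
$y\sum_jv_j\otimes\iota_j\omega=\sum_j(yv_j)\otimes\iota_j\omega=0$. \qed

\subsection{Proof of Theorem \ref{kos}(ii)}
Let $\mu$ have $\ell$ parts. As an $S_\mu$-module, $V\cong\h$ is the sum of
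the $(\ell-1)$-dimensional space $V^{S_\mu}$ and the reflection
representations of the groups $S_{\mu_j}$. Positive exterior powers of the
latter have no invariants. So $\FF_\mu(K^\bullet(V))$ is
$\wedge^\bullet(V^{S_\mu})$, and its differential is contraction with the
$S_\mu$-invariant functional $v\mapsto v(b_\mu)$ on $V$.

This complex is exact if $b_\mu\notin X$. Its differential is zero if
$b_\mu\in X$, that is, if $\mu=n_0\alpha$ for a composition $\alpha$ of $d$.
By Lemma \ref{fib}, only the monomials $t^{n_0\alpha}$ occur in
$\ch H_i(K^\bullet(V))$, and they have coefficients $\binom{\ell-1}i$. These
all vanish if $i\ge d$. If $i<d$, the same count of invariants for $S_d$
gives $\binom{\ell-1}i=K_{(d-i,1^i),\alpha}$, so
$$
\ch H_i(K^\bullet(V))=s_{(d-i,1^i)}(t^{n_0}).
$$
By Theorem \ref{char}, the only composition factor of $H_i(K^\bullet(V))$ is
$L(n_0(d-i,1^i))$, and it occurs once. \qed

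\section{Symmetry between $m$ and $n$}

\subsection{Reformulation}\label{ref}
Let $W=S_n$, $c=m/n$ and $\sigma=\frac1m+\frac1n$. It is convenient to use
$\wt H=H_c(S_n,\CC^n)$, with generators $x_i,y_i$ satisfying
$$
[y_i,x_j]=cs_{ij}\quad(i\ne j),\qquad [y_i,x_i]=1-c\sum_{j\ne i}s_{ij}.
$$
It is the tensor product of $H_n$ with the Weyl algebra on $\sum x_i$ and
$\sum y_i$. Its standard and simple modules are
$\wt M(\nu)=\CC[x_1,\dots,x_n]\otimes\pi_\nu$ and
$\wt L(\nu)=L(\nu)\otimes\CC[\sum x_i]$.

Let $\Lambda$ be the exterior algebra on $\theta_1,\dots,\theta_n$, and
$\iota_i=\partial/\partial\theta_i$. With $e=\frac1{n!}\sum_ww\otimes w$, put
$$
A_n=e\bigl(\wt H/J_n\wt H\otimes\End\Lambda\bigr)e,\qquad
E_n(\nu)=(\wt L(\nu)\otimes\Lambda)^W.
$$
We give $\End\Lambda$ filtration degree $0$. If $J_n$ kills $L(\nu)$, then
$E_n(\nu)$ is a simple $A_n$-module or zero, being the image of $e$ in a
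simple module. For $k\ge0$, the invariants
\begin{gather*}
P_k=\frac1n\sum_ix_i^k,\qquad Q_k=\frac1n\sum_ix_i^k\theta_i,\\
U_k=\sum_ix_i^k\iota_i,\qquad X_k=\sum_ix_i^k\theta_i\iota_i,\qquad
\Delta=\frac1m\sum_iy_i^2
\end{gather*}
define elements of $A_n$, which we call the \emph{standard generators}.
The relations give $[\Delta,x_i]=\frac2my_i$. So the scaling element of
$\wt H$ is $\wt\eu=\frac{mn}4[\Delta,P_2]$. Exchanging $m$ and $n$, we obtain
$A_m$, its standard generators, and $E_m(\nu)$.

\begin{proposition}\label{iso}
There is an isomorphism of filtered algebras $A_n\cong A_m$ that matches the
standard generators. Under it, $E_n(n_0\lambda)\cong E_m(m_0\lambda)$ for all
$\lambda\vdash d$.
\end{proposition}

Let us deduce Theorem \ref{sym}. We have
$\ee_iL(\nu)=(L(\nu)\otimes\wedge^i\h)^W$, and
$$
\eb(H_n/J_n)\eb=e\bigl(H_n/J_n\otimes\End(\wedge\h)\bigr)e
$$
as filtered algebras, both sides being the endomorphism algebra of the right
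$H_n/J_n$-module induced from $\wedge\h$. So $A_n$ is the super tensor
product of this algebra with the Weyl-Clifford algebra generated by $P_1$,
$P^*=\sum y_i=\frac{mn}2[\Delta,P_1]$, $Q_0$ and $U_0$. Consequently:
\begin{itemize}
\item $\eb(H_n/J_n)\eb$ is the supercommutant of these four elements, with
the induced filtration;
\item $\eb L(\nu)$ is the common kernel of $P^*$ and $U_0$ in $E_n(\nu)$;
\item on this kernel, $\eu=\wt\eu-\frac12$, and $\ee_iL(\nu)$ is the
$i$-eigenspace of $X_0$;
\item $\m$ is generated by the elements
$\frac1n\sum_i(x_i-P_1)^k=\sum_j\binom kjP_j(-P_1)^{k-j}$, $k\ge2$, which
also generate the algebra $R^W$.
\end{itemize}
These descriptions are symmetric in $m$ and $n$, so Theorem \ref{sym}
follows. The rest of the section proves Proposition \ref{iso}.

\subsection{Generators}
The next lemma is Weyl's classical argument on polarized power sums.

\begin{lemma}\label{gen}
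The $k$-th term of the filtration of $A_n$ is spanned by products of elements
$(\ad\Delta)^bT_j$, where $T_j\in\{P_j,Q_j,U_j,X_j\}$ and $0\le b\le j$, in
which the indices $j$ add up to at most $k$.
\end{lemma}

\begin{proof}
The algebra $\operatorname{gr}A_n$ is a quotient of $(C^{\otimes n})^W$,
where $C$ is the superalgebra with basis $x^ay^b\epsilon$,
$\epsilon\in\{1,\theta,\iota,\theta\iota\}$. These invariants are spanned by
the sums $\sum\xi^{(1)}_{i_1}\cdots\xi^{(p)}_{i_p}$ over distinct indices,
with $\xi^{(1)},\dots,\xi^{(p)}$ in the basis. Such a sum differs from
$\prod_q\sum_i\xi^{(q)}_i$ by sums of the same degree with fewer factors.
So the power sums $\sum_ix_i^ay_i^b\epsilon_i$ generate $(C^{\otimes n})^W$.
Since $[\Delta,x_i]=\frac2my_i$ and $[\Delta,y_i]=0$, they are nonzero
multiples of the symbols of the elements $(\ad\Delta)^bT_{a+b}$.
\end{proof}

\subsection{The isomorphism of algebras}
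Consider the algebra $\Omega=(\CC[x_1,\dots,x_n]\otimes\Lambda)^W$ of
symmetric differential forms. By the argument just given, it is generated by
the $P_a$ and $Q_a$, with $P_0=1$. We compute how the standard generators act
on $\Omega=(\wt M((n))\otimes\Lambda)^W$.

The $P_k$ and $Q_k$ act by multiplication. The $U_k$ and $X_k$ are
superderivations that kill every $P_a$, with
$$
U_k(Q_a)=P_{a+k},\qquad X_k(Q_a)=Q_{a+k}.
$$
By Dunkl's formula for the Laplacian \cite{D},
$$
m\Delta=\sum_i\partial_i^2-2c\sum_{i<j}\left(
\frac1{x_i-x_j}(\partial_i-\partial_j)-\frac1{(x_i-x_j)^2}(1-s_{ij})\right),
$$
where $\partial_i=\partial/\partial x_i$ and $s_{ij}$ permutes the variables
$x$ only. On $\Omega$ we may let $s_{ij}$ permute the variables $\theta$
instead. Then $1-s_{ij}=(\theta_i-\theta_j)(\iota_i-\iota_j)$ is a
derivation, a fact familiar from supersymmetric Calogero-Moser systems
\cite{DLM}. So for $f,g\in\Omega$,
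$$
\Delta(fg)=\Delta(f)g+f\Delta(g)+\Gamma(f,g),\qquad
\Gamma(f,g)=\frac2m\sum_i\partial_if\,\partial_ig.
$$
The pairing $\Gamma$ is supersymmetric and is a superderivation in each
argument. On generators, $\Gamma(Q_a,Q_b)=0$ and
\begin{gather*}
\Gamma(P_a,P_b)=\frac{2ab}{mn}P_{a+b-2},\qquad
\Gamma(P_a,Q_b)=\frac{2ab}{mn}Q_{a+b-2},\\
\Delta(P_k)=\sigma k(k-1)P_{k-2}-k\sum_{a+b=k-2}P_aP_b,\\
\Delta(Q_k)=\sigma k(k-1)Q_{k-2}-2\sum_{a+b=k-2}(b+1)P_aQ_b.
\end{gather*}
The formula for $\Delta(P_k)$ comes from
$$
2\sum_{i<j}\frac{x_i^{k-1}-x_j^{k-1}}{x_i-x_j}
=n^2\sum_{a+b=k-2}P_aP_b-n(k-1)P_{k-2}.
$$
To get $\Delta(Q_k)$, apply $\sum y_i\theta_i$ to $\Delta(P_{k+1})$. This
operator commutes with $\Delta$, and on symmetric polynomials it is the
de Rham differential, $P_a\mapsto aQ_{a-1}$.

All these formulas are symmetric in $m$ and $n$. Let $\mathbb F$ be the free
supercommutative algebra on even symbols $P_a$ ($a\ge1$) of degree $a$ and
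odd symbols $Q_a$ ($a\ge0$) of degree $a+1$. Applied to a basis of monomials,
the formulas define homogeneous operators on $\mathbb F$. Both surjections
$$
\mathbb F\to E_n((n)),\qquad \mathbb F\to E_m((m))
$$
intertwine these operators with the standard generators.

The two targets are nonzero and simple. By Lemma \ref{gen}, the two kernels
are therefore maximal proper invariant subspaces of $\mathbb F$. They are
graded and vanish in degree $0$, so their sum is still proper. Hence they
coincide.

Thus $A_n$ and $A_m$ act on one space, and their standard generators act by
the same operators. The actions are faithful, since $J_n$ and $J_m$ are the
annihilators of $L((n))$ and $L((m))$. By Lemma \ref{gen}, the two images
coincide, and so do their filtrations. This proves the first assertion of
Proposition \ref{iso}.

\subsection{Matching the modules}
We recognize $\nu$ from the action of the series
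$$
G(u)=1+\sum_{k\ge0}G_ku^{-k-1},\qquad
G_k=\frac1n\sum_i\Bigl(\frac{x_iy_i}m\Bigr)^k.
$$
Product formulas of the following kind are known for Jack polynomials; see
for instance \cite{NS}.

\begin{lemma}\label{low}
For every $\nu\vdash n$ the space $\wt L(\nu)^W$ is nonzero, and $G(u)$ acts
on its lowest weight space by
$$
\Pi=\prod_{i\ge1}\left(1+\frac{\nu_i/n}{u-(i-1)\sigma}\right).
$$
Given $\sigma$, this function determines the sequence $(\nu_i/n)$.
\end{lemma}

\begin{proof}
For large $N$, the polynomial $\Pi\cdot\prod_{i\le N}(u-(i-1)\sigma)$ has the
strictly increasing roots $(i-1)\sigma-\nu_i/n$. This proves the last
statement.

We first compute in $\wt M(\nu)$. An invariant vector has the form
$\sum_ax^a\otimes v_a$ with $v_{wa}=wv_a$. If $\pi_\nu$ has a nonzero vector
fixed by the stabilizer of $a$, then by Young's rule at most
$\nu_1+\dots+\nu_k$ entries of $a$ are less than $k$, for every $k$. So the
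least possible degree is attained exactly when $a$ has $\nu_i$ entries equal
to $i-1$, for every $i$. These $a$ form one orbit $O$. As $K_{\nu\nu}=1$, the
lowest weight space of $\wt M(\nu)^W$ is spanned by a single vector
$v=\sum_{a\in O}x^a\otimes v_a$.

We work modulo the sum of the spaces $x^{b}\otimes\pi_\nu$ with $|b|=|a|$ and
$\sum b_i^2<\sum a_i^2$, where $a\in O$. This sum contains no nonzero
invariants. By \eqref{dunkl}, it is stable under $x_1y_1$ as well as $W$, and
for $a\in O$,
$$
x_1y_1(x^a\otimes v_a)\equiv
x^a\otimes\Bigl(a_1-c\sum_{j:\,a_j<a_1}s_{1j}\Bigr)v_a
+c\sum_{j:\,a_j>a_1}s_{1j}(x^a\otimes v_a).
$$
For $0\le p<a_1$, the vector $v_a+\sum_{j:\,a_j=p}s_{1j}v_a$ is fixed by the
stabilizer of $(p,a_2,\dots,a_n)$. It is zero, by minimality of the degree.
So the first term on the right is $(1+c)a_1\,x^a\otimes v_a$.

Put $Z=x_1y_1/m$, and let $v^{(i)}$ be the part of $v$ with $a_1=i-1$. When
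we sum over these $a$, each term of $v^{(k)}$ with $k>i$ arises $\nu_i$ times
from the second term. Hence
$$
Zv^{(i)}\equiv(i-1)\sigma v^{(i)}+\frac{\nu_i}n\sum_{k>i}v^{(k)}.
$$
Let $\Pi_k$ be the product of the first $k$ factors of $\Pi$, and let
$\gamma_k=\Pi_{k-1}/(u-(k-1)\sigma)$. Then
$\Pi_k=1+\sum_{i\le k}\frac{\nu_i}n\gamma_i$, and it follows that
$$
(u-Z)^{-1}v\equiv\sum_k\gamma_kv^{(k)}.
$$
Averaging over $W$ turns congruences into equalities. It sends $Z^kv$ to
$G_kv$ and $v^{(k)}$ to $\frac{\nu_k}nv$. Hence $G(u)v=\Pi v$.

It remains to see that $v$ survives in $\wt L(\nu)$. We use induction on
$\kappa(\nu)$. If it did not survive, it would give the lowest weight space
of $\wt L(\rho)^W$ for a composition factor with $\kappa(\rho)<\kappa(\nu)$.
By induction, $\rho$ and $\nu$ would have the same function $\Pi$, which is
impossible.
\end{proof}

We now finish the proof of Proposition \ref{iso}. The module
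$E=E_n(n_0\lambda)$ is nonzero by Lemma \ref{low}, hence simple. Regard it as
an $A_m$-module. Like every simple module over a corner algebra, it is the
image of the idempotent in a simple module. So $E=(L\otimes\Lambda)^{S_m}$
for a simple module $L$ over $H_{n/m}(S_m,\CC^m)$, where $\Lambda$ now has
$m$ generators.

The scaling elements of $A_n$ and $A_m$ agree, so a lowest weight vector of
$E$ is killed by the elements $\sum_iy_i^k\in A_m$, $k\ge1$. Its components
in $L$ are then killed by all monomials in the $y_i$ of large degree. So $L$
contains a nonzero vector killed by every $y_i$, and therefore $E=E_m(\nu)$
for some $\nu\vdash m$.

Put $Y=\frac12[\Delta,X_1]=\frac1m\sum_iy_i\theta_i\iota_i$ in $A_n$. The
operator $X_1Y$ sends $\sum_i w_i\otimes\theta_i$ to
$\frac1m\sum_ix_iy_iw_i\otimes\theta_i$. So on the kernel of $X_0$, which is
the part of exterior degree zero,
$$
G_k=U_0(X_1Y)^kQ_0.
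$$
The same formula holds for $A_m$. Thus the series $G(u)$ for $S_n$ and for
$S_m$ act in the same way on $\ker X_0\subset E$. Lemma \ref{low} gives
$\nu_i/m=n_0\lambda_i/n=\lambda_i/d$, that is, $\nu=m_0\lambda$. \qed

\end{document}
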